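# Spectral extremal results on oriented trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ${\rm spex}(n,F)$ be the largest spectral radius of a digraph of order $n$ that contains no copy of the oriented tree $F$. For undirected trees other than stars, the corresponding quantity always has order $\sqrt n$. We determine its order for every oriented tree: ${\rm spex}(n,F)=\Theta(n^{1-\gamma})$, where $\gamma$ is a rational number given by a covering problem on the integers. We then prove an exact spectral Erdős–Sós theorem for digraphs and trees of even order. Let $D_{n,k}$ be a transitively oriented $k$-partite Turán graph on $n-1$ vertices, with one more vertex joined to all others in both directions. For large $n$, every digraph of order $n$ with spectral radius at least $\rho(D_{n,k})\sim(n/k)^{k/(k+1)}$ contains every oriented tree of order $2k+2$, unless it is itself of this form. We also characterize the trees of that order for which these digraphs are extremal, and find the leading constant for all oriented trees with at least two vertices on every level.

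## 1 Introduction

Our digraphs have no loops or parallel arcs, but opposite arcs are allowed. We write $\rho(D)$ for the spectral radius of the adjacency matrix of a graph or digraph $D$. For an oriented tree $F$, let ${\rm spex}(n,F)$ be the maximum of $\rho(D)$ over the $F$-free digraphs of order $n$, and let ${\rm SPEX}(n,F)$ be the set of digraphs attaining it.

The undirected problem is well developed. Nikiforov [12] conjectured a spectral form of the Erdős–Sós conjecture, and Cioabă, Desai and Tait [5] proved it. For $k\ge2$ and large $n$, the join $K_k\nabla(n-k)K_1$ is the unique graph of largest spectral radius that misses some tree of order $2k+2$. Adding one edge gives the answer for order $2k+3$. They also asked what happens for an individual tree. Fang, Lin, Shu and Zhang [7] showed that the extremal value is $\sqrt{qn}+O(1)$ when the smaller partite set has $q+1\geq2$ vertices, and they found the extremal graphs in many cases. Further results appear in [3, 6].

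The Erdős–Sós conjecture itself was proved in 2026 by GPT-6 Astra; see Riordan and Scott [13]. It has been extended to digraphs in two situations. Average outdegree greater than $\ell-2$ forces every antidirected tree of order $\ell$ [13, 14], and it forces every oriented tree of order $\ell$ if the host is Eulerian [11]. Some restriction is necessary, since a complete bipartite graph oriented from one side to the other contains only antidirected trees. That digraph has spectral radius zero, so a spectral theorem might need no restriction at all.

**Question 1.1.** How large must $\rho(D)$ be to force a given oriented tree in an arbitrary digraph $D$ of order $n$?

Fix an oriented tree $F$ of order $\ell\ge3$. There is a unique map $\lambda$ from $V(F)$ onto a set $\{0,\dots,L-1\}$ that increases by one along every arc. *Level $i$* is $\lambda^{-1}(i)$, and *gap $i$* is the set of arcs from level $i$ to level $i+1$. Put
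$$W=\{i:\text{level } i\text{ has at least two vertices}\},\qquad W'=\{i:\text{two arcs of gap } i\text{ share an end}\}.$$
Each of these sets is empty exactly when $F$ is a directed path. We use two parameters.

- $p(F)$ is the largest positive integer $p$ such that $\lambda$ takes every residue modulo $p$ on at least two vertices.
- A pair $(Y,M)$ of sets of integers *blocks* an integer $c$ if $Y$ meets $c+W$ or $M$ meets $c+W'$. Let $\kappa(F)$ be the infimum of the sum of the densities of $Y$ and $M$, over periodic pairs that block every integer. For a directed path, $\kappa(F)=\infty$.

Up to reflection, $\kappa(F)$ is the least density of a covering of $\mathbb Z$ by translates of $W$ and $W'$. Coverings by translates of one set are studied in [2]. Our first result answers Question 1.1 up to a constant factor for every tree.

**Theorem 1.1.** *For every oriented tree $F$ of order at least $3$,*
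$$ {\rm spex}(n,F)=\Theta\big(n^{1-\gamma(F)}\big),\qquad\text{where }\ \gamma(F)=\min\{1/p(F),\ \kappa(F)\}.$$
*The number $\gamma(F)$ is rational and can be computed from $F$.*

**Corollary 1.1.**
*(i) Among oriented trees of order $\ell\ge3$, the largest exponent is $1-1/\lfloor \ell/2\rfloor$.*
*(ii) For each $\alpha<1$, only finitely many exponents are at most $\alpha$.*
*(iii) Not every exponent has the form $1-1/j$: some oriented tree of order $7$ has exponent $3/5$.*

For even order we can replace (i) by an exact statement. Take a vertex joined in both directions to $n-1$ others. Split those into parts $V_1,\dots,V_k$ whose sizes $n_1,\dots,n_k$ differ by at most one, and add all arcs from $V_i$ to $V_j$ for $i<j$. Let $\mathcal D_{n,k}$ be the set of digraphs so obtained; they differ only in the order of the part sizes. None contains a directed path on $2k+2$ vertices. Their common spectral radius $\rho_{n,k}$ is the positive root of
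$$\rho+1=\prod_{i=1}^k\Big(1+\frac{n_i}{\rho}\Big)$$
(see Section 3), so $\rho_{n,k}=(1+o(1))(n/k)^{k/(k+1)}$.

**Theorem 1.2.** *Let $k\ge1$, and let $D$ be a digraph of sufficiently large order $n$ with $\rho(D)\ge\rho_{n,k}$. Then either $D\in\mathcal D_{n,k}$, or $D$ contains every oriented tree of order $2k+2$.*

The undirected trees whose extremal graph is $K_k\nabla(n-k)K_1$ were characterized in [7] among trees of order $2k+2$. The directed counterpart is as follows.

**Theorem 1.3.** *Let $F$ be an oriented tree of order $2k+2\geq 4$, and let $n$ be sufficiently large. If $F$ has two vertex-disjoint directed paths on $k+1$ vertices, then ${\rm SPEX}(n,F)=\mathcal D_{n,k}$. Otherwise ${\rm spex}(n,F)<\rho_{n,k}$.*

We also obtain the leading constant for a class of trees of arbitrary order.

**Theorem 1.4.** *If $F$ has $L$ levels and its smallest level has $q+1\ge2$ vertices, then*
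$$ {\rm spex}(n,F)=(1+o(1))\,q^{1/L}\Big(\frac n{L-1}\Big)^{1-1/L}.$$

Orienting an undirected tree from one partite set to the other gives $L=2$. Thus Theorem 1.4 contains the leading term $\sqrt{qn}$ of [7], and shows that it persists for all digraphs. For the family of all trees of a given odd order we obtain only the order of magnitude, and the exact analogue of Theorem 1.2 is left open.

We know of no earlier published result on Question 1.1. The maximum number of arcs without a directed path is studied in [9, 15]. Our deletion arguments are variants of Füredi's delta-system method [8]. They are related to Letzter's proof [10] that subgraph counts in graphs with a forbidden tree have integer exponents. We also use colour coding [1] and the classical link between entropy and spectral radius, which was applied to Turán problems in [4]. As in [5, 7], the exact results start from the vertices with large Perron entries.

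## 2 Proof of Theorem 1.1

All walks are directed, and implied constants depend only on $F$. We write $U\to U'$ if every arc from $U$ to $U'$ is present. In this section $p=p(F)$, $\kappa=\kappa(F)$, and $D$ is an $F$-free digraph of order $n$ with spectral radius $\rho$. Every residue modulo $\lfloor L/2\rfloor$ occurs on at least two levels, so
$$L\le 2p+1.\tag{1}$$

**Lemma 2.1.** *Suppose that $F$ is not a directed path. Then $\kappa$ is attained, rational and computable. If a pair $(Y,M)$ of subsets of $\{1,\dots,m\}$ blocks all but $b$ of the integers $1,\dots,m-L+1$, then $|Y|+|M|+b\ge\kappa m-O(1)$.*

*Proof.* Encode a pair $(Y,M)$ as a word over $\{0,1\}^2$. Form an auxiliary digraph, with loops allowed, whose vertices are the words of length $L-1$. Its arcs are the words of length $L$ that block their first position, each directed from its prefix to its suffix. The weight of an arc is the number of ones in its first letter. Periodic pairs that block every integer correspond to closed walks, so $\kappa$ is the least mean weight of a cycle.

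For the last assertion we may assume $b=0$, since one new element of $Y$ can block any given integer. The pair then gives a walk with $m-L+1$ arcs and weight at most $|Y|+|M|$. This walk splits into cycles and a path of bounded length. ∎

An *$r$-chain* is a sequence $(U_1,\dots,U_r)$ of vertex sets, not necessarily disjoint, with the following properties. Each set has size at least $\ell$, each vertex of $U_i$ has at least $\ell$ out-neighbours in $U_{i+1}$, and each vertex of $U_{i+1}$ has at least $\ell$ in-neighbours in $U_i$.

We shall often embed $F$ *greedily* along chains. This means that we reserve images for some vertices of $F$, and then grow the copy from one vertex or arc. Every unreserved vertex will have at least $\ell$ candidate images, so one of them is neither used nor reserved.

**Lemma 2.2.** *Every family $\mathcal P$ of walks with $r$ vertices has a partition $\mathcal P_0\cup\mathcal P_1\cup\dots\cup\mathcal P_r$ such that:*

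*(a) for $i\ge1$, fewer than $\ell$ members of $\mathcal P_i$ agree with any given walk outside position $i$;*

*(b) if $\mathcal P_0\neq\varnothing$, then the sets of first, second, …, $r$th vertices of its members form an $r$-chain.*

*In particular, $|\mathcal P\setminus\mathcal P_0|\le r\ell n^{r-1}$.*

*Proof.* Whenever a remaining walk agrees outside some position $i$ with fewer than $\ell$ remaining walks, itself included, move all these walks to $\mathcal P_i$. Let $\mathcal P_0$ be what is left. ∎

We call this operation *pruning*. A walk is *clean* if no vertex recurs in it after at most $L-1$ steps. Let $\sigma=\limsup w_m^{1/m}$, where $w_m$ is the number of clean walks of length $m$.

**Lemma 2.3.** *There is a constant $C$ such that $\rho\le L\max\{\sigma,\ Cn^{1-1/p}\}$.*

*Proof.* We first bound the number of closed walks of length $r$ from a vertex $v$, for $2\le r\le L-1$. If $r\le p$, there are at most $n^{r-1}\le n^{r(1-1/p)}$.

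If $r>p$, there are $O(n^{r-2})$. Otherwise pruning gives an $(r-1)$-chain with $v\to U_1$ and $U_{r-1}\to v$. By the definition of $p$, some residue modulo $r$ is taken by $\lambda$ at most once. Send the corresponding vertex, if there is one, to $v$, and embed the other residue classes greedily in $U_1,\dots,U_{r-1}$ in cyclic order. This gives a copy of $F$.

Since $r\le2p$ by (1), in both cases the number is at most $(Cn^{1-1/p})^r$ for a suitable $C$.

Now read an arbitrary walk of length $m$ one step at a time. Whenever a step closes a cycle of length at most $L-1$ in the part retained so far, erase that cycle. Record at each step the length erased, or $0$ if nothing is erased. There are at most $L^m$ records, and the retained walk is clean. Working backwards, we recover the original walk from the record, the final clean walk, and one closed walk from a known vertex for each erasure. Hence the number of walks of length $m$ is at most
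$$L^m\max_{j\le m}w_j\,(Cn^{1-1/p})^{m-j}.$$
The $m$th root of the number of walks tends to $\rho$, and the lemma follows. ∎

Call an ordered pair $(i,j)$ of distinct levels *admissible* if $j\in W$ and the gap next to level $i$ on the side of $j$ is in $W'$. That gap is $i$ if $j>i$, and $i-1$ if $j<i$. Given a partition $V(D)=V_0\cup\dots\cup V_{L-1}$, a walk $v_0\dots v_{L-1}$ is *transversal* if $v_i\in V_i$ for all $i$.

**Lemma 2.4.** *For every such partition there are sets $Z(v)$, $v\in V(D)$, of size at most $\ell$, such that every transversal walk satisfies $v_j\in Z(v_i)$ for some admissible pair $(i,j)$.*

*Proof.* Start with all transversal walks. Suppose that a vertex $v\in V_i$ lies on a remaining walk, and that there is a set $Z$ of at most $\ell$ vertices such that every remaining walk through $v$ has $v_j\in Z$ for some admissible $(i,j)$. Then put $Z(v)=Z$ and delete all walks through $v$. Repeat as long as possible. Each vertex is treated at most once, so it suffices to show that no walk remains.

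Suppose that some walk remains. Deleting from $F$ the arcs of all gaps in $W'$ leaves disjoint directed paths. We embed these paths one at a time, each along a remaining walk, sending level $i$ into $V_i$ and keeping the embedded part connected. The first path is embedded along any remaining walk.

Each later path $K$ is joined to the embedded part by exactly one arc, which lies in a gap of $W'$. Let the embedded end of this arc have level $i$ and image $v$. Since $K$ has no arc in that gap, it lies entirely on the side opposite to level $i$. Thus $(i,j)$ is admissible for every level $j\in W$ that meets $K$.

Let $Z$ be the set of images used so far. As the deletion process has stopped, some remaining walk through $v$ has $v_j\notin Z$ for all admissible $(i,j)$. Embed $K$ along it. No collision occurs on a level in $W$, and every other level has only one vertex. We obtain a copy of $F$, a contradiction. ∎

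**Proof of Theorem 1.1.** We begin with the lower bounds.

If $p=1$, two opposite arcs give ${\rm spex}(n,F)\ge1$. If $p\ge2$, blow up a directed $p$-cycle so that one part is a single vertex and the others are nearly equal. A copy of $F$ would send a whole residue class of $\lambda$ to that vertex. So this digraph is $F$-free, and its spectral radius is $\Omega(n^{1-1/p})$.

If $\kappa<\infty$, take an optimal pair $(Y,M)$ and a period $N\ge3$ of it. Put $s=\lfloor n/N\rfloor$. For $i\in\mathbb Z_N$, take a part whose vertices are labelled $1,\dots,s$, keeping only label $1$ if $i\in Y$. Add all arcs from part $i$ to part $i+1$, except that for $i\in M$ we keep only the arcs between equal labels.

A copy of $F$ would send each level $i$ into part $c+i$ for some $c$. This is impossible because $c$ is blocked. A walk through $jN$ consecutive parts is a sequence of $jN$ labels subject to at most $\kappa jN$ equations, each fixing a label to be $1$ or equating two labels. There are at least $s^{(1-\kappa)jN}$ such walks, so the spectral radius is at least $s^{1-\kappa}$.

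For the upper bound we may assume, by Lemma 2.3, that $\rho>0$ and $\sigma\ge\rho/L$. Then $D$ has arbitrarily long clean walks, so $F$ is not a directed path. We prove that $\rho=O(n^{1-\kappa})$.

Keep $D$ fixed. There are arbitrarily large $m$ for which $D$ has at least $(\rho/2L)^m$ clean walks with $m$ vertices, and at most $(2\rho)^m$ walks with $m$ vertices. For $1\le c\le m-L+1$, *window $c$* of such a walk consists of the positions $c,\dots,c+L-1$.

Choose an infinite sequence of independent, uniformly random partitions of $V(D)$ into $L$ labelled classes. For a clean walk, let $\nu_c$ be the index of the first partition for which window $c$ is transversal. Its expectation is $L^L$. By Markov's inequality, we can fix the partitions so that at least half of the clean walks satisfy $\sum_c\nu_c\le2L^Lm$.

Apply Lemma 2.4 to each partition, and assign to window $c$ an admissible pair $(i_c,j_c)$ supplied by partition $\nu_c$. There are only $e^{O(m)}$ possible sequences $(\nu_c,i_c,j_c)_c$. Hence some family of at least $\rho^me^{-O(m)}$ walks shares one sequence. Let $X=(X_1,\dots,X_m)$ be uniform on this family. Writing $\mathrm H$ for entropy and $\mathrm I$ for mutual information, we have
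$$\mathrm H(X_{c+j_c}\mid X_{c+i_c})\le\log\ell\quad\text{for every } c.\tag{2}$$

Put $h_j=\mathrm H(X_j)$, $I_g=\mathrm I(X_g;X_{g+1})$ and
$$\varepsilon_g=\mathrm H(X_{g+1}\mid X_g)-\mathrm H(X_{g+1}\mid X_1,\dots,X_g)\ge0 .$$
Then
$$E:=\sum_jh_j-\sum_gI_g=\mathrm H(X)+\sum_g\varepsilon_g$$
is the entropy of the Markov chain that has the same distributions of consecutive pairs as $X$. That chain is supported on walks, so $E\le m\log(2\rho)$. Since $\mathrm H(X)\ge m\log\rho-O(m)$, we get
$$E\ge m\log\rho-O(m),\qquad\sum_g\varepsilon_g=O(m).\tag{3}$$

For $a<b$, the chain rule gives
$$\mathrm I(X_a;X_b)\le \mathrm I(X_a;X_{a+1},\dots,X_b)\le I_a+\sum_{a<g<b}\varepsilon_g$$
and
$$\mathrm I(X_a;X_b)\le \mathrm I(X_1,\dots,X_{b-1};X_b)=I_{b-1}+\varepsilon_{b-1}.$$
Combine (2) with the first inequality if $j_c>i_c$, and with the second otherwise. For each $c$ we obtain $j\in c+W$ and $g\in c+W'$ such that
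$$h_j\le I_g+\delta_c,\qquad\text{where }\ \delta_c=\log\ell+\sum_{r=c}^{c+L-2}\varepsilon_r .\tag{4}$$
By (3), $\sum_c\delta_c=O(m)$.

For $0\le\tau\le\log n$, let $Y_\tau=\{j:h_j\le\tau\}$ and $M_\tau=\{g:I_g\ge\tau\}$. Let $b(\tau)$ count the integers $1\le c\le m-L+1$ that this pair does not block. If $c$ is not blocked, then $I_g<\tau<h_j$ for the indices in (4). This holds for a set of $\tau$ of measure at most $\delta_c$, so $\int b(\tau)\,d\tau=O(m)$. Integrating the inequality of Lemma 2.1 over $\tau$ gives
$$(\kappa m-O(1))\log n\le\sum_j(\log n-h_j)+\sum_gI_g+O(m)\le m\log n-m\log\rho+O(m).$$
Divide by $m$ and let $m\to\infty$. Then $\log\rho\le(1-\kappa)\log n+O(1)$, as required. ∎

**Proof of Corollary 1.1.** (i) An element of $Y$ blocks $|W|$ integers, and an element of $M$ blocks $|W'|$. Hence
$$\kappa\ge\frac1{\max\{|W|,|W'|\}},\qquad |W|\le\frac\ell2,\qquad|W'|\le\frac{\ell-1}2.\tag{5}$$
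Also $p\le\ell/2$, so $\gamma\ge1/\lfloor\ell/2\rfloor$. The directed path attains this value.

(ii) If $1-\gamma\le\alpha$, then $p\le1/(1-\alpha)$, and $L$ is bounded by (1). The exponent depends only on $p$, $W$ and $W'$.

(iii) Take the tree with arcs $ac,bc,bd,de,ef,eg$. It has $p=2$, $W=\{0,1,3\}$ and $W'=\{0,2\}$. The translates of $\{0,1,3\}$ and $\{2,4\}$ by multiples of $5$ cover $\mathbb Z$, so $\kappa\le2/5$.

Conversely, in any periodic covering, let each integer share a unit weight equally among the translates containing it. A pair receives at most $2$, and a triple that meets another translate receives at most $5/2$. If a triple $c+W$ meets no other translate, then $c+2$ must be covered by the pair $\{c+2,c+4\}$. These two translates receive at most $5$ together, and distinct triples give distinct pairs. So translates receive at most $5/2$ on average, and $\kappa=2/5$. ∎

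## 3 Proofs of Theorems 1.2–1.4

In this section $k\ge1$ and $p=k+1$. The digraph $D$ is $F$-free and strongly connected, has at most $n$ vertices, and satisfies $\rho^p=\Theta(n^k)$, where $\rho=\rho(D)$. All $o(\cdot)$ estimates are uniform over the vertices of $D$.

Let $x$ be the positive right Perron vector, scaled so that its largest entry is $x_{u^\star}=1$. Put $S=\{v:x_v\ge1/\log n\}$. Let $\mathcal K$ be the set of walks with $k$ vertices. For $P\in\mathcal K$, write $u\to P$ if $u$ sends an arc to the first vertex of $P$, and $P\to w$ if the last vertex of $P$ sends an arc to $w$. Let $N(u)$ be the number of $P\in\mathcal K$ with $u\to P$. The eigenvalue equation gives
$$\rho^kx_u\le N(u),\qquad \rho^px_u=\sum_{u\to P\to w}x_w .\tag{6}$$
Since $\rho^k/\log n\gg n^{k-1}$, pruning shows that every $u\in S$ has a $k$-chain with $u\to U_1$.

**Lemma 3.1.** *Suppose that $F$ has $p$ levels, the smallest of size $q+1\ge2$. Then $\rho^p\le(q+o(1))(n/k)^k$. If every level has two vertices and $\rho^p\ge(1-o(1))(n/k)^k$, then there are $(1-o(1))\rho^p$ closed walks of length $p$ from $u^\star$.*

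*Proof.* A $p$-chain would contain $F$. So pruning splits all walks with $p$ vertices into classes $\mathcal P_1,\dots,\mathcal P_p$, and there are $O(n^k)$ such walks. By (6), $\sum_vx_v=O(n^k/\rho^k)=O(\rho)$.

We first show that
$$|\mathcal K|\le(1+o(1))(n/k)^k.\tag{7}$$
This is clear for $k=1$. For $k\ge2$, let $b_i(v)$ count the members of $\mathcal K$ with $v$ in position $i$. Let $i<j$, and take two members with $v$ in positions $j$ and $i$ respectively. The first $j$ vertices of the former, followed by the $p-j$ vertices after position $i$ in the latter, form a walk with $p$ vertices. Only $k-2$ entries are forgotten, so $\sum_vb_i(v)b_j(v)=O(n^{2k-2})$. By the Cauchy–Schwarz inequality,
$$\sum_v\min\{b_i(v),b_j(v)\}=O(n^{k-1/2}).$$
Assign each vertex $v$ to a position maximizing $b_i(v)$. All but $O(n^{k-1/2})$ members of $\mathcal K$ have every vertex in its assigned position, and at most $(n/k)^k$ walks do so. This proves (7).

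Next, if a set $B$ is at least as large as level $0$, then
$$O(n^{k-1})\text{ walks }P\in\mathcal K\text{ satisfy }u\to P\text{ for all }u\in B.\tag{8}$$
Otherwise pruning gives a $k$-chain with $B\to U_1$, and $F$ embeds with level $0$ in $B$.

In the second part of (6), the walks in $\mathcal P_p$ contribute at most $\ell N(u)$. Each other class contributes at most $\ell n^{k-1}\sum_vx_v=O(n^{k-1}\rho)$. Therefore $N(u)=\Omega(n^k/\log n)$ for $u\in S$. If $S$ had a subset $S'$ of size $\lceil\log^2n\rceil$, then (8) would give
$$\Omega(n^k\log n)=\sum_{u\in S'}N(u)\le\ell n^k+|S'|^{\ell+1}O(n^{k-1}),$$
which is false. Thus $|S|=O(\log^2n)$.

Call $B\subseteq S$ *common* if some $k$-chain has $U_k\to B$. A common set is smaller than the top level of $F$, since otherwise $F$ embeds. Let $\mu$ be the maximum of $\sum_{w\in B}x_w$ over common sets $B$.

If the set $\{w\in S:P\to w\}$ is not common, then it contains a non-common set of size at most $\ell$. By pruning, each non-common set is contained in it for only $O(n^{k-1})$ walks $P$. All such $P$ therefore contribute $O(|S|^{\ell+1}n^{k-1})$ to (6). The terms with $w\notin S$ contribute $O(n^k/\log n)$. Hence
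$$\rho^px_u\le\mu N(u)+o(n^k)\quad\text{for every }u.\tag{9}$$
Taking $u=u^\star$ shows that $\mu=\Omega(1)$.

Choose a common set $B$ attaining $\mu$. Any $q+1$ vertices of $B$ together precede only $O(n^{k-1})$ members of $\mathcal K$. Otherwise there are $k$-chains on both sides of these vertices, and $F$ embeds with its smallest level on them. So $\sum_{u\in B}N(u)\le q|\mathcal K|+O(n^{k-1})$. Summing (9) over $B$ and dividing by $\mu$ gives $\rho^p\le q|\mathcal K|+o(n^k)$. The first assertion follows from (7).

Under the additional assumptions, common sets have size at most one, so $\mu\le1$. Then (7) and (9) give $N(u^\star)\ge|\mathcal K|-o(n^k)$. By (8), $N(u)=o(n^k)$ for every $u\ne u^\star$, and so $x_u=o(1)$ by (9). The sum for $\rho^px_{u^\star}$ in (6) has $O(n^k)$ terms. Thus the terms with $w=u^\star$ contribute $\rho^p-o(n^k)$. ∎

**Proof of Theorem 1.4.** Put $p=L$. Blow up a directed $p$-cycle so that one part has size $q$ and the others are nearly equal. A copy of $F$ would send a whole level into the small part, so this digraph is $F$-free. Its spectral radius satisfies $\rho^p=(q+o(1))(n/k)^k$. By Theorem 1.1 and (5), ${\rm spex}(n,F)^p=O(n^k)$. Now apply Lemma 3.1 to a strong component of largest spectral radius in an extremal digraph. ∎

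Call $F$ *critical* if $\lambda$ takes every residue modulo $p$ on exactly two vertices. Then $\ell=2p$ and $L=p+a$ with $0\le a\le p$. The levels $0,\dots,a-1$ and $p,\dots,L-1$ are single vertices, and every other level has two vertices.

**Lemma 3.2.** *Suppose that $F$ is critical and $\rho^p\ge(1-o(1))(n/k)^k$. Then:*

*(i) there is no vertex $u$ and $p$-chain with $u\to U_1$;*

*(ii) there are $(1-o(1))\rho^p$ closed walks of length $p$ from $u^\star$.*

*Proof.* For $a=0$ both statements follow from Lemma 3.1 and its proof. Let $a\ge1$.

(i) Every vertex $u$ is the end of a directed path with $k$ arcs. Indeed, take a $k$-chain and a directed path to $u$ from a different vertex of its last set. If this path is too short, extend it backwards through the chain.

Now suppose that a $p$-chain has $u\to U_1$. Embed the levels $0,\dots,a-1$ along such a path so that level $a-1$ goes to $u$. Then embed the remaining $p$ levels greedily in the chain. This is a contradiction.

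(ii) By (i), the sum $\rho^p=\sum_{u^\star\to P\to w}x_w$ has $O(n^k)$ terms. So the terms with $w\notin S$ contribute $o(n^k)$.

Each $w\in S\setminus\{u^\star\}$ occurs in only $O(n^{k-1})$ terms. Otherwise there is a $k$-chain leading from $u^\star$ to $w$, and there is also a $k$-chain following $w$. Then $F$ embeds with level $0$ at $u^\star$ and level $p$ at $w$.

Prune the walks $P\in\mathcal K$ that avoid $u^\star$ and satisfy $u^\star\to P$, and let $(U_1,\dots,U_k)$ be the resulting chain. Only $O(n^{k-1})$ walks with $u^\star\to P$ end outside $U_k$. Since $\sum_{P\to w}x_w\le\rho$ for each $P$, they contribute $O(n^{k-1}\rho)=o(n^k)$.

Also prune all walks with $p$ vertices, obtaining sets $(U_0',\dots,U_k')$, which are empty if nothing remains. Each vertex of $S\setminus U_0'$ starts at least $\rho^k/\log n$ discarded walks, so $|S\setminus U_0'|=O(\rho\log n)$. Hence the terms with $w\in S\setminus(U_0'\cup\{u^\star\})$ contribute $O(n^{k-1}\rho\log n)=o(n^k)$.

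It remains to show that there is no arc from $U_k$ to $U_0'\setminus\{u^\star\}$. The levels $a-1,\dots,p$ contain $2(p-a)+2$ vertices. So the $p-a+1$ nonempty gaps $a-1,\dots,k$ contain at most $2(p-a)+1$ arcs, and one of them, say gap $g$, is a single arc.

Map this arc to the supposed arc of $D$, and put $U_0=\{u^\star\}$. Embed each level $j\le g$ in $U_{k-g+j}$, and each level $j>g$ in $U'_{j-g-1}$. All indices lie in $\{0,\dots,k\}$, and only the single vertex of level $0$ can be sent to $U_0$. Thus $F$ embeds greedily, a contradiction. ∎

A *ring* is a $k$-chain $(V_1,\dots,V_k)$ in $D-u^\star$ with $u^\star\to V_1$ and $V_k\to u^\star$. We put $V_0=\{u^\star\}$.

**Lemma 3.3.** *Let $F$ be critical, let $(V_1,\dots,V_k)$ be a ring, and let $w\ne u^\star$ and $1\le i,j\le k$.*

*(i) The vertex $w$ has fewer than $\ell$ out-neighbours in $V_1$ and fewer than $\ell$ in-neighbours in $V_k$.*

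*(ii) If $i\le j$, there is no arc from $V_j$ to $V_i$. In particular, the sets of the ring are disjoint.*

*(iii) If $i\le j+1$, then $w$ cannot have both $\ell$ in-neighbours in $V_j$ and $\ell$ out-neighbours in $V_i$.*

*Proof.* Let $C_r$ be the set of the two vertices $y$ with $\lambda(y)\equiv r\pmod p$.

(i) Suppose that $w$ has $\ell$ out-neighbours in $V_1$. Send a vertex of level $0$ to $w$, and the other vertex of $C_0$ to $u^\star$. Growing from $w$, embed $C_r$ greedily in $V_r$ for $1\le r\le k$. This gives a copy of $F$. The statement on in-neighbours follows by reversing all arcs.

We prove (ii) and (iii) together, by contradiction. In (iii) we may assume $j\le k-1$ and $i\ge2$, by (i).

For (ii), a *pivot* $z$ is an arc of $F$, and its height $\eta(z)$ is the mean level of its ends. Put $\alpha=j+\frac12$ and $\beta=i-\frac12$. For (iii), a pivot is a vertex $z$, with height $\eta(z)=\lambda(z)$. Put $\alpha=j+1$ and $\beta=i-1$. In both cases $0<\beta<\alpha<p$, and $d=\alpha-\beta$ is a positive integer.

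Deleting a pivot $z$ divides the remaining vertices into a lower side $z^-$ and an upper side $z^+$. The lower side consists of the components containing the tail of $z$, or the in-neighbours of $z$. Give a vertex $y$ the following label modulo $p$:
$$\lambda(y)-\eta(z)+\alpha\ \text{ if }y\in z^-,\qquad \lambda(y)-\eta(z)+\beta\ \text{ if }y\in z^+ .$$
The vertices next to the pivot get label $j$ below it and label $i$ above it. If at most one vertex has label $0$, then $F$ embeds: send $z$ to the offending arc or to $w$, and greedily place the vertices of label $r$ in $V_r$.

Let $r\equiv\eta(z)-\alpha$. The vertices of label $0$ form the set $(C_r\cap z^-)\cup(C_{r+d}\cap z^+)$. A vertex pivot lies in neither $C_r$ nor $C_{r+d}$, because $0<\beta<\alpha<p$. So the number of these vertices is $2-f(z)$, where
$$f(z)=|C_r\cap z^+|-|C_{r+d}\cap z^+|.$$
It suffices to prove that $\sum_zf(z)>0$.

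Fix a permutation $y\mapsto y'$ of $V(F)$ that maps each $C_r$ onto $C_{r+d}$. For a vertex $y$, put
$$\Gamma_y=\lambda(y)+\alpha+p\mathbb Z=\lambda(y')+\beta+p\mathbb Z.$$
Then
$$\sum_zf(z)=\sum_y\ \sum_{z:\,\eta(z)\in\Gamma_y}\big(\mathbf 1[y\in z^+]-\mathbf 1[y'\in z^+]\big).$$
The inner sum counts the upward crossings of heights in $\Gamma_y$, minus the downward crossings, along the path in $F$ from $y'$ to $y$. The first elements of $\Gamma_y$ above $y$ and $y'$ are $\lambda(y)+\alpha$ and $\lambda(y')+\beta$. So the inner sum is $(\lambda(y)-\lambda(y')+d)/p$. Summing over the $2p$ vertices gives $2d>0$, as required.

Finally, suppose that a vertex lies in $V_i\cap V_j$ with $i<j$. It has an in-neighbour in $V_{j-1}$, which gives an arc excluded by (ii). ∎

We need one more identity. In any strongly connected digraph with at least two vertices, let $a_r$ count the closed walks from a fixed vertex that have $r$ inner vertices, none equal to the fixed vertex. Then
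$$\sum_{r\ge1}a_r\rho^{-r-1}=1.\tag{10}$$
Indeed, the Markov chain that moves along an arc $uv$ with probability $x_v/(\rho x_u)$ returns almost surely, and each such walk has probability $\rho^{-r-1}$.

For the dominating vertex of a member of $\mathcal D_{n,k}$, identity (10) reads $\Phi(n_1,\dots,n_k;\rho_{n,k})=1$, where
$$\Phi(n_1,\dots,n_k;\rho)=\frac1\rho\Big(\prod_{i=1}^k\Big(1+\frac{n_i}\rho\Big)-1\Big).$$
This is the equation stated in the introduction.

**Proof of Theorem 1.2.** Suppose that $D$ misses an oriented tree $F$ of order $2p$. Theorem 1.1 and $\rho(D)\ge\rho_{n,k}$ give $\gamma(F)\le1/p$. By (5), either $p(F)=p$ or $|W|=p$. In both cases $F$ is critical, and $\rho(D)^p=\Theta(n^k)$.

Replace $D$ by a strong component with the same spectral radius. We shall show that this component belongs to $\mathcal D_{n,k}$. It then has $n$ vertices, and so it is the original digraph.

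The termwise union of two rings is a ring. By Lemmas 3.2(ii) and 2.2, a ring exists; let $(V_1,\dots,V_k)$ be the largest one, and put $n_i=|V_i|$. By pruning, all but $O(n^{k-1})$ closed walks of length $p$ from $u^\star$ have their $i$th inner vertex in $V_i$ for every $i$. Therefore $\prod n_i\ge(1-o(1))(n/k)^k$. The sets $V_i$ are disjoint, so
$$n_i=(1+o(1))\frac nk,\qquad m:=n-1-\sum_in_i=o(n).$$
Let $R=V(D)\setminus(V_0\cup V_1\cup\dots\cup V_k)$, so that $|R|\le m$. By Lemma 3.3(ii), the indices strictly increase along any walk inside $V_1\cup\dots\cup V_k$.

**Claim 3.1.** *For every vertex $u$, there are $O(mn^{k-1})$ walks with $p$ vertices in $D-u^\star$ that start at an out-neighbour of $u$.*

*Proof.* Every such walk meets $R$. By Lemma 3.2(i), pruning splits these walks into classes $\mathcal P_1,\dots,\mathcal P_p$. A member of $\mathcal P_i$ with at least two positions in $R$ has such a position other than $i$. So there are $O(mn^{k-1})$ walks of this kind.

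Now suppose that only position $c$ holds a vertex $w\in R$. If $c=1$, the next vertex is in $V_1$. If $c=p$, the previous vertex is in $V_k$. Otherwise the previous vertex is in some $V_j$ with $j\ge c-1$, and the next is in some $V_i$ with $i\le c$. By Lemma 3.3(i) and (iii), once $w$, $c$ and these indices are fixed, one neighbour of $w$ on the walk has fewer than $\ell$ choices. This gives $O(mn^{k-1})$ walks again. ∎

**Claim 3.2.** *There are $o(mn^{k-1})$ walks $P\in\mathcal K$ in $D-u^\star$ that meet $R$ and satisfy $u^\star\to P\to u^\star$.*

*Proof.* Those with at least two positions in $R$ number $O(m^2n^{k-2})=o(mn^{k-1})$.

Suppose that only position $c$ holds a vertex $w\in R$. Its predecessor is $u^\star$ if $c=1$, and otherwise lies in some $V_j$ with $j\ge c-1$. Its successor is $u^\star$ if $c=k$, and otherwise lies in some $V_i$ with $i\le c+1$.

Suppose that $w$ has at least $\ell$ neighbours of the relevant direction in each of the sets $V_j,V_i$ that occur. Then Lemma 3.3(i) and (iii) force $j=c-1$ and $i=c+1$, whenever these indices are defined. So $w$ could be added to $V_c$, contrary to maximality. Hence $k\ge2$ and one neighbour of $w$ has fewer than $\ell$ choices, which gives $O(mn^{k-2})$ walks. ∎

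We now bound the contribution to (10), taken at $u^\star$, of the walks that meet $R$. Note that $n^r=o(\rho^{r+1})$ for $0\le r<k$.

Those with $r<k$ inner vertices contribute $O(mn^{r-1}/\rho^{r+1})=o(m/n)$. Those with $r=k$ contribute $o(m/n)$ by Claim 3.2.

For $r>k$, write $r=bp+c$ with $b\ge1$ and $0\le c\le k$. Choose the inner vertices in $b$ blocks of $p$, followed by $c$ more. By Claim 3.1, each block has at most $C(m/n)\rho^p$ choices, for a constant $C$.

The last $c$ vertices have $o(\rho^{c+1})$ choices. This is clear for $c<k$. For $c=k$, they follow a vertex $u\ne u^\star$, and they either meet $R$ or begin at an out-neighbour of $u$ in $V_1$. By Lemma 3.3(i), this leaves $O((m+1)n^{k-1})=o(\rho^p)$ choices. So all $r>k$ together contribute
$$o(1)\sum_{b\ge1}(Cm/n)^b=o(m/n).$$

The walks that avoid $R$ contribute at most $\Phi(n_1,\dots,n_k;\rho)$. Hence
$$1\le\Phi(n_1,\dots,n_k;\rho)+o(m/n),\tag{11}$$
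where the error term is zero if $m=0$.

On the other hand, $\Phi$ decreases in $\rho$. Among integers with a fixed sum, it is maximized exactly when they differ by at most one. Since $\rho\ge\rho_{n,k}$, it follows that
$$1\ge\Phi(n_1+m,n_2,\dots,n_k;\rho)\ge\Phi(n_1,\dots,n_k;\rho)+\frac{m\,n_2\cdots n_k}{\rho^p}.\tag{12}$$
The last term is $\Omega(m/n)$. So (11) and (12) force $m=0$, and equality holds in both.

Thus the sizes $n_i$ differ by at most one, and every walk counted by $\Phi$ is present in $D$. It follows that $u^\star$ is joined in both directions to all other vertices, and that $V_i\to V_j$ whenever $1\le i<j\le k$. There are no other arcs, by Lemma 3.3(ii). Therefore $D\in\mathcal D_{n,k}$. ∎

**Proof of Theorem 1.3.** By Theorem 1.2, it suffices to decide whether the members of $\mathcal D_{n,k}$ contain $F$. In such a digraph, every directed path on $k+1$ vertices uses the dominating vertex. So it is $F$-free whenever $F$ has two disjoint paths of this kind.

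Otherwise the directed paths on $k+1$ vertices in $F$ meet pairwise. By the Helly property of subtrees, some vertex $z$ lies on all of them; if there are none, choose $z$ arbitrarily. Send $z$ to the dominating vertex. Send the other vertices injectively into the parts, placing $y$ in $V_i$, where $i$ is the largest number of vertices on a directed path of $F-z$ ending at $y$. This index is at most $k$ and increases along every arc of $F-z$. So every member of $\mathcal D_{n,k}$ contains $F$, and Theorem 1.2 gives ${\rm spex}(n,F)<\rho_{n,k}$. ∎

## References

[1] N. Alon, R. Yuster, U. Zwick, Color-coding, J. ACM 42 (1995) 844–856.

[2] B. Bollobás, S. Janson, O. Riordan, On covering by translates of a set, Random Structures Algorithms 38 (2011) 33–67.

[3] J. Byrne, D. N. Desai, M. Tait, A general theorem in spectral extremal graph theory, arXiv:2401.07266.

[4] T.-W. Chao, H.-H. H. Yu, When entropy meets Turán: new proofs and a hypergraph Turán theorem, arXiv:2412.08075.

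[5] S. Cioabă, D. N. Desai, M. Tait, A spectral Erdős–Sós theorem, SIAM J. Discrete Math. 37 (2023) 2228–2239.

[6] D. N. Desai, H. Kaul, B. Kudarzi, A spectral Turán problem for a fixed tree, arXiv:2505.14908.

[7] L. Fang, H. Lin, J. Shu, Z. Zhang, Spectral extremal results on trees, arXiv:2401.05786.

[8] Z. Füredi, On finite set-systems whose every intersection is a kernel of a star, Discrete Math. 47 (1983) 129–132.

[9] D. P. Johnston, C. Palmer, A. Sarkar, On the Turán number of the directed path, arXiv:2607.10036.

[10] S. Letzter, Many $H$-copies in graphs with a forbidden tree, arXiv:1811.04287.

[11] D. Mubayi, J. Verstraete, Erdős–Sós for digraphs, arXiv:2609.10987.

[12] V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, Linear Algebra Appl. 432 (2010) 2243–2256.

[13] O. Riordan, A. Scott, A short proof of the Erdős–Sós Conjecture, arXiv:2609.15893.

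[14] G. Santos, M. Stein, E. Williams, Are trees really just butterflies in disguise?, arXiv:2609.09142.

[15] W. Zhou, B. Li, The Turán problems of directed paths and cycles in digraphs, arXiv:2102.10529.
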